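\documentclass[runningheads]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{stmaryrd}

\newcommand{\ew}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ring}{\mathcal{O}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Aut}{\mathcal{B}}
\newcommand{\Tr}{\mathcal{M}}
\newcommand{\sem}[1]{\llbracket#1\rrbracket}
\newcommand{\angl}[1]{\langle#1\rangle}

\begin{document}

\title{Balancedness of MSO Definable Tree-to-Word Transductions is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Balancedness of MSO Definable Transductions}
\institute{}
\maketitle

\begin{abstract}
We prove that one can decide whether all outputs of an MSO definable tree-to-word
transduction are correctly bracketed, for any number of bracket pairs. This answers a
question of L\"obel, Luttenberger and Seidl. For transducers which visit each input node at
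most $k$ times, where $k$ is fixed, our procedure runs in polynomial time. We read outputs
in the free group and let that group act on Laurent series in such a way that a mismatch of
brackets shows up as a pole.

\keywords{Tree transducer \and multiple context-free grammar \and Dyck language \and
free group \and polynomial time}
\end{abstract}

\section{Introduction}

In 1967, Knuth showed how to decide whether all words of a context-free language are
balanced with respect to one pair of brackets \cite{Knuth}. Motivated by XML, where every tag
contributes its own pair, Berstel and Boasson treated several pairs \cite{BB}. Tozawa and
Minamide then gave a polynomial time procedure for that case \cite{TM}.
Context-free languages, however, do not cover the outputs of transformations which read
parts of their input more than once. The standard class of such transformations consists of
the tree-to-word transductions definable in monadic second-order logic (MSO) \cite{EM}. Their
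output languages are the multiple context-free languages \cite{Seki,Weir}.
Maneth and Seidl proved that balancedness of these transductions is decidable, even in
polynomial time, if there is a \emph{single} pair of brackets \cite{MS}.
For several pairs, L\"obel, Luttenberger and Seidl obtained a polynomial time procedure for
transducers which make \emph{two} linear passes over their input \cite{LLSbal}.
They noted that it is unclear how to deal with three or more copies, and asked whether
balancedness is decidable for MSO definable transductions in general.
Another special case was settled later by Baumann et al., who showed that inclusion in a
Dyck language is coNP-complete for context-bounded multi-pushdown systems \cite{BGMTZ}.

In this paper we prove decidability in full generality. For every fixed number of copies we
obtain polynomial time. For ordered multiple context-free grammars of unbounded dimension we
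obtain membership in coNP.

Our starting point is the approach of L\"obel, Luttenberger and Seidl to the equivalence of
linear tree transducers \cite{LLSeq}. They interpret outputs in the free group, summarize the
outputs of each state by a small algebraic object, and end up with a polynomial test set of
compressed words in the sense of Plandowski \cite{Plandowski}.
The obstacle to using this for balancedness is that the free group cancels a closing bracket
followed by an opening one, which the Dyck language does not.
We recover the lost information by means of a valuation. The free group acts on Laurent series,
and a word is free of mismatches iff none of its prefixes sends $0$ to a series with a pole.
The absence of poles is preserved by linear combinations whose coefficients are power series.
Modules over the ring of power series can therefore take the role which cosets of cyclic
subgroups have in \cite{LLSeq}.

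Several of our tools are well known. Writing a stack as a polynomial is folklore, and affine
encodings of words were applied to transducers by Seidl, Maneth and Kemper \cite{SMK}.
The vector spaces in Section~\ref{s:decide} are the Hankel spaces of a tree series \cite{BL}.
Chains of modules have been used to decide whether a weighted word automaton takes only
integer values \cite{BCSW}, and the rescaling in Lemma~\ref{l:combs} is related to arguments
for the ultrametric joint spectral radius \cite{Breuillard}.
Two new difficulties have to be overcome. Our modules need not be finitely generated, and their
elements are polynomials with exponentially many terms, on which we cannot afford to do linear
algebra. We show that counterexamples need only one long branch, and that a test set can be
selected by looking at the heights of words alone.

\section{Preliminaries}

Let $\Gamma$ be a finite set of opening brackets and $\bar\Gamma=\{\bar a\mid a\in\Gamma\}$
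the set of the corresponding closing brackets. The \emph{height} $\delta(w)$ of a word $w$ over
$\Gamma\cup\bar\Gamma$ is its number of opening brackets minus its number of closing brackets.
The word is \emph{well-formed} if repeated deletion of factors $a\bar a$ turns it into a word of
$\Gamma^*$, called its \emph{stack}. It is \emph{balanced} if, in addition, the stack is empty.
Prefixes of well-formed words are well-formed. A language is well-formed (balanced) if all its
words are. For a fresh bracket $\#$, a language $L$ is balanced iff $\#L\bar\#$ is
well-formed. It therefore suffices to decide well-formedness.

Let $\K=\Q((t))$ be the field of formal Laurent series and $\Ring=\Q[[t]]$ its subring of power
series. The \emph{order} of a series is the least exponent occurring in it, and $\infty$ for the
series $0$. We number the opening brackets by distinct positive integers $\hat a$, and let
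brackets act on $z\in\K$ by
\[
z\cdot a=tz+\hat a,\qquad z\cdot\bar a=(z-\hat a)/t .
\]
The two maps are mutually inverse, so this is an action of the free group over $\Gamma$.
With $P(w)=0\cdot w$ we have $z\cdot w=t^{\delta(w)}z+P(w)$, and hence
\begin{equation}\label{eq:concat}
P(uv)=t^{\delta(v)}P(u)+P(v).
\end{equation}
Note that $P(w)$ is a Laurent polynomial with exponents between $-|w|$ and $|w|$.
We call $w$ \emph{integral} if $P(w)\in\Ring$.

\begin{lemma}\label{l:pole}
A word is well-formed iff all its prefixes are integral.
\end{lemma}
\begin{proof}
If $u$ is well-formed with stack $a_1\ldots a_m$, then
$P(u)=\sum_i\hat a_it^{m-i}\in\Ring$. This gives one direction.
If $w$ is not well-formed, then its shortest prefix which is not well-formed has the form
$u\bar b$, where the stack of $u$ is empty or ends in a bracket other than $b$.
The constant term of $P(u)$ thus differs from $\hat b$, and $P(u\bar b)$ has order $-1$.
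\qed
\end{proof}

For a subset $U$ of a finite-dimensional $\K$-space, $\angl{U}$ denotes the $\Ring$-module
generated by $U$. We call $U$ \emph{bounded} if the orders of the coordinates of its elements are
bounded from below. This does not depend on the choice of coordinates. Since $\Ring$ is a
discrete valuation ring, the following textbook facts hold for $M=\angl{U}$ with $U$ bounded.
\begin{description}
\item[(M1)] $M$ is free. Its rank equals both the dimension of the $\K$-span of $U$ and the
dimension of the $\Q$-space $M/tM$. A subset of $M$ generates $M$ iff its image spans $M/tM$
(Nakayama's lemma). In particular, every generating set contains a basis.
\item[(M2)] Fix coordinates, and let $d$ be the rank of $M$. The least order $\mu(M)$ of a
$d\times d$ minor formed from vectors in $U$ depends on $M$ only. If $M\subseteq M'$, where $M'$
is bounded and also has rank $d$, then $M'/M$ has length $\mu(M)-\mu(M')$. In particular,
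$M=M'$ iff $\mu(M)=\mu(M')$.
\end{description}
A vector is \emph{monomial} if each of its entries is $0$ or of the form $t^i$ for an integer $i$.
Exponents are always written in binary.

\begin{lemma}\label{l:minors}
Fix $d$. Given monomial vectors $v,v_1,\ldots,v_m$ which span a $\K$-space of dimension at most
$d$, one can in polynomial time decide whether $v\in\angl{v_1,\ldots,v_m}$, and select a basis
of this module among $v_1,\ldots,v_m$.
\end{lemma}
\begin{proof}
There are polynomially many minors with at most $d$ rows. Each is a signed sum of at most $d!$
powers of $t$ and can be written down explicitly. This gives the rank and the value $\mu$ of the
module with and without $v$, so membership is decided by (M2). Now delete, one at a time,
vectors which belong to the module generated by the remaining ones. By (M1), a basis is left.
\qed
\end{proof}

Long words are represented by \emph{straight-line programs} (SLPs), i.e., acyclic context-free
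grammars with one rule per nonterminal. Well-formedness of context-free languages is decidable
in polynomial time \cite{LLSbal}. We only need the following special case.

\begin{lemma}[\cite{LLSbal}]\label{l:slp}
It is decidable in polynomial time whether the word represented by an SLP is well-formed.
\end{lemma}

An \emph{ordered multiple context-free grammar} $G$ (\emph{grammar} for short) has finitely many
nonterminals $A$, each with a dimension $\dim A\geq1$, a start nonterminal $S$ of dimension $1$,
and finitely many rules
\begin{equation}\label{eq:rule}
\rho:\quad A\to(\alpha_1,\ldots,\alpha_d)[B_1,\ldots,B_r].
\end{equation}
Here $d=\dim A$ and $r\geq0$. The $\alpha_i$ are words over brackets and variables $y_{l,j}$ with
$1\leq l\leq r$ and $1\leq j\leq\dim B_l$. For every $l$, the word $\alpha_1\ldots\alpha_d$ contains
each of $y_{l,1},y_{l,2},\ldots$ exactly once, and in this order.
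Given tuples of words $x^1,\ldots,x^r$, we obtain $\rho(x^1,\ldots,x^r)$ from
$(\alpha_1,\ldots,\alpha_d)$ by substituting the $j$-th component of $x^l$ for $y_{l,j}$.
A \emph{derivation} of $A$ is a tree $\rho(\tau_1,\ldots,\tau_r)$ where $\tau_l$ is a derivation of
$B_l$. It has depth $1$ if $r=0$. Every derivation evaluates to a tuple, and $\Lang(A)$ is the set
of tuples obtained from derivations of $A$. We set $\Lang(G)=\Lang(S)$.

The \emph{dimension} of $G$ is the largest dimension of a nonterminal. No bound is imposed on $r$.
The size $|G|$ is the number of symbols in the rules, including separators. The grammar is
\emph{acyclic} if its nonterminals can be ordered such that $B_1,\ldots,B_r$ precede $A$ in every
rule~\eqref{eq:rule}. We assume that $\Lang(G)\neq\emptyset$. Nonterminals which occur in no
derivation of $S$ are tacitly removed, which takes polynomial time.

\begin{example}\label{ex:run}
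For a constant $c$, consider the following grammar of dimension $3$, where $y_j$ stands for
$y_{1,j}$:
\[
S\to(y_1\,b\,a^c\,y_2\,\bar a^c\,\bar b\,y_3)[A],\qquad
A\to(a\,y_1,\ \bar a\,y_2\,a,\ y_3\,\bar a)[A],\qquad
A\to(\ew,\ew,\ew)[\,].
\]
It generates the words $a^mba^c\bar a^ma^m\bar a^c\bar b\bar a^m$ with $m\geq0$. All of them are
trivial in the free group, and all become balanced when $a$ and $b$ are identified. Yet only those
with $m\leq c$ are balanced. For $\hat a=1$ and $\hat b=2$, this is visible in
\[
P(a^mba^c\bar a^m)=(1+t+\cdots+t^c)+t^{c-m}.
\]
\end{example}

\begin{lemma}\label{l:prefix}
From a grammar $G$, a grammar of at most the same dimension for the set of prefixes of words in
$\Lang(G)$ can be constructed in polynomial time.
\end{lemma}

A (total deterministic) \emph{top-down tree-to-word transducer} $\Tr$ has finitely many states.
For every state $q$ and input symbol $f$ of rank $r$, it has one rule
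$q(f(x_1,\ldots,x_r))\to\beta$, where $\beta$ is a word over brackets and calls $q'(x_l)$. Its
axiom is a word over brackets and calls $q(x_0)$ on the whole input. The output $\sem{q}(\xi)$ of
a state on a tree $\xi$, and the output of $\Tr$, are obtained by evaluating the calls recursively.
The admissible inputs are given by a finite tree automaton $\Aut$. We call $\Tr$
\emph{$k$-copying} if on every admissible input, each node receives at most $k$ calls.
The transducers of \cite{LLSeq} are $1$-copying, and those of \cite{LLSbal} are $2$-copying.

By \cite{EM}, every MSO definable tree-to-word transduction can effectively be realized by a
transducer with regular look-ahead which is $k$-copying for some $k$. For questions about the set of
outputs, look-ahead can be dropped: it is written into the input labels and checked by $\Aut$.
The next lemma is a standard construction, cf.\ \cite{Weir}.

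\begin{lemma}\label{l:trans}
From a $k$-copying transducer $\Tr$ and a tree automaton $\Aut$, one can construct a grammar of
dimension at most $k$ for the set of outputs of $\Tr$ on trees accepted by $\Aut$. For fixed $k$,
this takes polynomial time.
\end{lemma}

It was also asked in \cite{LLSbal} whether the bound on copying can be dropped if there is only one
pair of brackets. A routine reduction shows that it cannot.

\begin{proposition}\label{p:undec}
It is undecidable whether all outputs of a top-down tree-to-word transducer are balanced, even for
monadic input and one pair of brackets.
\end{proposition}

\noindent
The proofs of Lemmas~\ref{l:prefix} and~\ref{l:trans} and of Proposition~\ref{p:undec} are given in
the appendix.

An \emph{$(A,B)$-fragment} is a derivation of $A$ in which one subderivation of $B$ has been
replaced with a hole. For $A=B$, this includes the \emph{empty} fragment, which is just the hole.
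A fragment evaluates to a tuple in which the $\dim B$ components of the hole occur as variables,
once each and in order. Cutting the tuple at these variables gives $\dim A+\dim B$ words, the
\emph{pieces} of the fragment. Its \emph{shape} records how many variables occur in each component.

A \emph{context} of $A$ is an $(S,A)$-fragment. If the context $c$ has the pieces $u_0,\ldots,u_d$
and $x=(x_1,\ldots,x_d)\in\Lang(A)$, then $c[x]=u_0x_1u_1\ldots x_du_d$ belongs to $\Lang(G)$.
We define monomial vectors $e(x)$ and $e'(c)$ by
\[
e_i(x)=t^{\delta(x_{i+1}\ldots x_d)}\quad(0\leq i\leq d),\qquad
e'_i(c)=t^{\delta(u_i\ldots u_d)}\quad(1\leq i\leq d).
\]
Then \eqref{eq:concat} gives
\begin{equation}\label{eq:split}
P(c[x])=\sum_{i=0}^d\bigl(P(u_i)\,t^{\delta(u_{i+1}\ldots u_d)}\bigr)\cdot e_i(x)
+\sum_{i=1}^d e'_i(c)\cdot\bigl(P(x_i)\,e_i(x)\bigr).
\end{equation}
Each of these $2d+1$ summands is a function of $c$ times a function of $x$. Moreover, one of the
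two factors always depends on heights only.

\section{Deciding Balancedness}\label{s:decide}

By Lemmas~\ref{l:pole} and~\ref{l:prefix}, we have to find out whether all words generated by a
grammar are integral. Call $T\subseteq L$ a \emph{test set} for $L$ if $\angl{P(T)}=\angl{P(L)}$.
If all words of a test set are integral, then so are all words of $L$.
We first construct small test sets for acyclic grammars, and afterwards reduce the general case to
the acyclic one.

A rule with $r$ children allows exponentially many combinations, even if only a few candidates are
kept for each child. The following lemma thins these out.
Let $X_1,\ldots,X_r$ be non-empty finite sets, and let $v_l:X_l\to\K^J$ be maps whose values are
monomial vectors. For $I\subseteq\{1,\ldots,r\}$ and $x=(x^l)_{l\in I}$ in
$X_I=\prod_{l\in I}X_l$, let $v(x)$ be the coordinatewise product of the vectors $v_l(x^l)$, and let
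$M_I=\angl{v(X_I)}$. For $I=\{1,\ldots,r\}$ we write $X$ and $M$.

\begin{lemma}\label{l:product}
Fix $q$ and $s$. Assume that $|X_l|\leq q$ for all $l$, and that $M_I$ has rank less than $2^s$
whenever $|I|=s$. Then a set $Z\subseteq X$ with $\angl{v(Z)}=M$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Order each $X_l$ arbitrarily and each $X_I$ lexicographically. Call $x\in X_I$ \emph{dispensable} if
\begin{equation}\label{eq:disp}
v(x)\in tM_I+\angl{v(x')\mid x'\in X_I,\ x'<x}.
\end{equation}
The tuples which are not dispensable give a basis of $M_I/tM_I$. By (M1), their vectors generate
$M_I$, and their number is the rank of $M_I$.

If the restriction of $x\in X$ to $I$ is dispensable, then so is $x$. To see this, multiply
\eqref{eq:disp} coordinatewise with the vectors $v_l(x^l)$ for $l\notin I$. This maps $tM_I$ into
$tM$, and replacing the restriction of $x$ with a smaller tuple makes $x$ smaller.

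Let $Z_i$ be the set of all tuples in $X_1\times\cdots\times X_i$ which have no dispensable
restriction to a set of exactly $s$ indices. Then $Z=Z_r$ contains every tuple of $X$ which is not
dispensable, and so $\angl{v(Z)}=M$. We obtain $Z_{i+1}$ by filtering $Z_i\times X_{i+1}$, where
\eqref{eq:disp} is tested by Lemma~\ref{l:minors}.

It remains to bound $|Z_i|$. For $i<s$ we have $|Z_i|\leq q^s$. For $i\geq s$, view $x\in Z_i$ as
the subset $\{(l,x^l)\mid l\leq i\}$ of a ground set with at most $rq$ elements. Any $s$ elements of
the ground set involve at most $s$ indices, and $Z_i$ has fewer than $2^s$ restrictions to any $s$
indices. So no set of $s$ elements is shattered. By the Sauer--Shelah lemma \cite{Sauer},
$|Z_i|\leq\sum_{j<s}\binom{rq}{j}$.
\qed
\end{proof}

\begin{lemma}\label{l:test}
Fix $k$. For an acyclic grammar $H$ of dimension at most $k$, a test set for $\Lang(H)$, with its
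words represented by SLPs, can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $q=k+1$, and choose $s$ such that $2^s>k(k+2)s+1$.

\smallskip\noindent\emph{Representatives.}
For every nonterminal $A$, we compute a set $X_A\subseteq\Lang(A)$ and a set $Y_A$ of contexts of
$A$, each of size at most $q$, such that
\[
e(x)\in\angl{e(X_A)}\quad\text{and}\quad e'(c)\in\angl{e'(Y_A)}
\]
for all $x\in\Lang(A)$ and all contexts $c$ of $A$.

The sets $X_A$ are computed bottom-up. Consider a rule \eqref{eq:rule}. Since the grammar is
ordered, the variables of the $l$-th child which occur in $\alpha_{i+1}\ldots\alpha_d$ form a final
segment of its variables. Hence $e(\rho(x^1,\ldots,x^r))$ is the coordinatewise product of a constant
monomial vector and, for each $l$, a vector consisting of fixed entries of $e(x^l)$.
This expression is linear in each $e(x^l)$, so it suffices to let $x^l$ range over $X_{B_l}$.
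The vectors have at most $k+1<2^s$ coordinates. Thus Lemma~\ref{l:product} leaves polynomially many
candidates per rule, and Lemma~\ref{l:minors} selects $X_A$ among the candidates of all rules for $A$.

The sets $Y_B$ are computed top-down. The only context of $S$ is the empty one. Every context of
$B\neq S$ arises from a context $c$ of some $A$, a rule \eqref{eq:rule} with $B_j=B$, and tuples
$x^l$ for $l\neq j$. Its vector $e'$ is the coordinatewise product of a constant monomial vector, a
vector of fixed entries of $e'(c)$, and vectors of fixed entries of the $e(x^l)$. So it suffices to
take $c\in Y_A$ and $x^l\in X_{B_l}$, and we proceed as before.

The components and pieces of all representatives are concatenations of brackets and of components
and pieces of earlier representatives. They thus have SLPs of polynomial size, and all exponents
have polynomially many bits.

\smallskip\noindent\emph{A large test set.}
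Let $c$ be a context of $B$ and $x\in\Lang(B)$. Write $e(x)=\sum_i\lambda_ie(z_i)$ and
$e'(c)=\sum_j\kappa_je'(c_j)$ with $z_i\in X_B$, $c_j\in Y_B$ and $\lambda_i,\kappa_j\in\Ring$.
Extend \eqref{eq:split} bilinearly to formal linear combinations, and apply it to
$c-\sum_j\kappa_jc_j$ and $x-\sum_i\lambda_iz_i$. Every summand has a factor which vanishes.
Therefore,
\begin{equation}\label{eq:exchange}
P(c[x])=\sum_i\lambda_iP(c[z_i])+\sum_j\kappa_jP(c_j[x])-\sum_{i,j}\lambda_i\kappa_jP(c_j[z_i]).
\end{equation}
Let $T_0$ consist of all words $c[\rho(x^1,\ldots,x^r)]$ where $\rho$ is a rule \eqref{eq:rule},
$c\in Y_A$, and $x^l\in X_{B_l}$ for all $l$. We claim that $P(c[x])\in\angl{P(T_0)}$ for all $A$,
all $c\in Y_A$ and all $x\in\Lang(A)$. For $A=S$, this says that $T_0$ is a test set.

We use induction along the order of the nonterminals. Let $x=\rho(x^1,\ldots,x^r)$. We use a second
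induction on the number of indices $l$ with $x^l\notin X_{B_l}$. If there is none, then
$c[x]\in T_0$. Otherwise, apply \eqref{eq:exchange} to such a tuple $x^l$ and the context of $B_l$
surrounding it. The words in the first sum are covered by the second induction. The words in the
other two sums have their context in $Y_{B_l}$ and are covered by the claim for $B_l$.

\smallskip\noindent\emph{A small test set.}
Fix a rule $\rho$ with $r\geq1$ and $c\in Y_A$. Inserting $(\alpha_1,\ldots,\alpha_d)$ into $c$ gives
a word $w_0y_1w_1\ldots y_mw_m$, where $y_1,\ldots,y_m$ now lists the variables of $\rho$ from left
to right. Let $l_j$ be the child to which $y_j$ belongs, and let $i(l,j)$ be the number of variables
of child $l$ among $y_1,\ldots,y_j$. For $x=(x^1,\ldots,x^r)$ with $x^l\in X_{B_l}$, let $y_j(x)$ be
the word substituted for $y_j$. By \eqref{eq:concat},
\[
P(c[\rho(x)])=\gamma_0\prod_le_0(x^l)+
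\sum_{j=1}^m\bigl(\gamma_j+\gamma'_jP(y_j(x))\bigr)\prod_le_{i(l,j)}(x^l)
\]
with coefficients $\gamma_j,\gamma'_j\in\K$ independent of $x$.
Let $J$ consist of $0$ and all pairs $(j,z)$ with $1\leq j\leq m$ and $z\in X_{B_{l_j}}$. Define
monomial vectors $v_l(x^l)\in\K^J$ by $v_l(x^l)_0=e_0(x^l)$ and
\[
v_l(x^l)_{(j,z)}=\begin{cases}
e_{i(l,j)}(x^l)&\text{if }l\neq l_j,\\
1&\text{if }l=l_j\text{ and }x^l=z,\\
0&\text{if }l=l_j\text{ and }x^l\neq z.
\end{cases}
\]
Since $y_j(x)$ depends on $x^{l_j}$ only, $P(c[\rho(x)])$ is a fixed $\K$-linear function of $v(x)$.
We never need to compute this function.

Let $|I|=s$. There are at most $ks(k+1)$ coordinates $(j,z)$ with $l_j\in I$. As a function on
$X_I$, any other coordinate of $v$ is determined by the tuple $(i(l,j))_{l\in I}$, where $j=0$ for
the coordinate $0$. This tuple changes at most $ks$ times as $j$ grows. So $M_I$ has rank at most
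$ks(k+1)+ks+1<2^s$. Lemma~\ref{l:product} now provides a set $Z$ of polynomial size such that every
$P(c[\rho(x)])$ is an $\Ring$-linear combination of those with $x\in Z$.
Collecting the words $c[\rho(x)]$ with $x\in Z$ for all $\rho$ and $c$, together with the words of
$T_0$ from rules with $r=0$, gives the required test set.
\qed
\end{proof}

We turn to an arbitrary grammar $G$, whose dimension $k$ need not be fixed. It is not enough to
unfold $G$ to polynomial depth.

\begin{example}
In Example~\ref{ex:run}, the words $a^c$ and $\bar a^c$ can be generated with $O(\log c)$ additional
rules. Every derivation of an unbalanced word then has exponential depth. However, it has only one
long branch.
\end{example}

We show that one long branch always suffices. For a derivation $\tau$ of $A$ which evaluates to
$x$, let $[\tau]$ be the function which maps each context $c$ of $A$ to $P(c[x])$. Let $V_A$ be the
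$\K$-space spanned by these functions. By \eqref{eq:split}, it has dimension at most $2k+1$.
Let $V=\bigoplus_AV_A$, and let $n$ be $2k+1$ times the number of nonterminals. From now on, $d$
denotes the dimension of $V$, so $d\leq n$. Evaluation at a context of $A$ is regarded as a linear
form on $V$ which vanishes on the summands other than $V_A$.

Every rule \eqref{eq:rule} induces a multilinear map $V_{B_1}\times\cdots\times V_{B_r}\to V_A$
which sends $([\tau_1],\ldots,[\tau_r])$ to $[\rho(\tau_1,\ldots,\tau_r)]$. Indeed, the value of
$[\rho(\tau_1,\ldots,\tau_r)]$ at a context is the value of $[\tau_l]$ at a context which does not
depend on $\tau_l$. So linear relations in each argument are preserved.
Consequently, an $(A,B)$-fragment induces a linear map $V_B\to V_A$, which we extend by zero to an
endomorphism of $V$.

Let $D_h$ be the finite set of derivations of depth at most $h$, of any nonterminal, and let $D$ be
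the set of all derivations.

\begin{lemma}\label{l:saturate}
The set $[D_n]$ spans $V$. If $[D]$ is bounded, then $\angl{[D]}=\angl{[D_n]}$.
\end{lemma}
\begin{proof}
The spans of $[D_0]=\emptyset,[D_1],[D_2],\ldots$ form an increasing chain. By multilinearity, the
chain is constant as soon as two consecutive members agree. As $d\leq n$, the first claim follows.
Now let $M=\angl{[D]}$ be bounded. The rules induce $\Q$-multilinear maps on the summands of $M/tM$,
and this space has dimension $d$. The same argument shows that it is spanned by the image of $[D_n]$.
By (M1), $[D_n]$ generates $M$.
\qed
\end{proof}

A \emph{step} is a fragment which consists of one rule, with the hole as one child and derivations
from $D_n$ as the other children. A \emph{comb of length $\ell$} is a derivation
$\sigma_1(\cdots\sigma_\ell(\tau)\cdots)$ with steps $\sigma_i$ and $\tau\in D_n$.
By following a longest branch, we see that every derivation of depth exactly $n+1$ is a comb of
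length $n$.

\begin{lemma}\label{l:combs}
If the set of all $[\tau]$, where $\tau$ is a comb, is bounded, then $[D]$ is bounded.
\end{lemma}
\begin{proof}
Fix bases of the spaces $V_A$, so that $V=\K^d$. For a rational number $\eta\geq0$ with denominator
$b$, extend the scalars to $\Q((\pi))$, where $\pi=t^{1/b}$, and multiply the map of every rule by
$t^\eta$. A derivation $\tau$ with $|\tau|$ nodes then has the value
$[\tau]_\eta=t^{\eta|\tau|}[\tau]$. Facts (M1) and (M2) and the proof of Lemma~\ref{l:saturate} apply
to these values, with $\pi$ in place of $t$ and modules taken over $\Q[[\pi]]$.
Call $\eta$ \emph{good} if $[D]_\eta$ is bounded. Large numbers are good, because they make all
coefficients of the rescaled rules power series. We must show that $0$ is good.

For $h\geq n$, let $\mu_h(\eta)$ be the least order of a determinant
$\det([\tau_1]_\eta,\ldots,[\tau_d]_\eta)$ with $\tau_1,\ldots,\tau_d\in D_h$. By
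Lemma~\ref{l:saturate}, some of these determinants are non-zero. The order of each non-zero one is an
affine function of $\eta$ with integer coefficients. Thus $\mu_h$ is a minimum of finitely many such
functions. We have
\[
\eta\text{ is good}\quad\text{iff}\quad\mu_n(\eta)=\mu_{n+1}(\eta).
\]
The direction from left to right follows from Lemma~\ref{l:saturate}. Conversely, equality implies by
(M2) that $[D_n]_\eta$ and $[D_{n+1}]_\eta$ generate the same module. This module is closed under the
rescaled rules and hence contains $[D]_\eta$.

The real solutions $\eta\geq0$ of $\mu_n(\eta)=\mu_{n+1}(\eta)$ form a finite union of closed
intervals whose finite endpoints are rational. So there is a least good number $\eta$. Suppose that
$\eta>0$. Let $M$ be the module generated by $[D]_\eta$, and let $N_\ell\subseteq M/\pi M$ be spanned
by the images of $[\tau]_\eta$ for the combs $\tau$ of length $\ell$. Then $N_0=M/\pi M$ by
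Lemma~\ref{l:saturate}, and $N_{\ell+1}$ is the sum of the images of $N_\ell$ under all rescaled steps.
Hence the chain $N_0\supseteq N_1\supseteq\cdots$ is decreasing, and it is constant as soon as two
consecutive members agree.

A comb of length $\ell$ has at least $\ell$ nodes, and the unscaled values of combs are bounded.
Since $\eta>0$, the orders of the coordinates of their scaled values tend to infinity, uniformly as
$\ell$ grows. The module $\pi M$ has rank $d$, so it contains every vector whose coordinates have
sufficiently large order. Therefore $N_\ell=0$ for large $\ell$. As $N_0$ has dimension $d\leq n$,
already $N_n=0$.

It follows that $[\tau]_\eta\in\pi M$ for every $\tau\in D_{n+1}\setminus D_n$. Every determinant in
the definition of $\mu_{n+1}(\eta)$ which involves such a $\tau$ thus has order strictly greater than
$\mu(M)=\mu_n(\eta)$. These finitely many strict inequalities persist when $\eta$ is decreased
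slightly. So there is a smaller good number, a contradiction.
\qed
\end{proof}

\begin{lemma}\label{l:witness}
Let $E=n|G|^{2n}$. If some word of $\Lang(G)$ is not integral, then some such word is derived by a
comb of length at most $E+n+1$.
\end{lemma}
\begin{proof}
Let $W_\ell\subseteq V$ be the common kernel of the evaluations at all contexts composed of at most
$\ell$ steps. Then $W_{\ell+1}=W_0\cap\bigcap_\sigma\sigma^{-1}(W_\ell)$, where $\sigma$ ranges over
the steps. So this decreasing chain is constant from $\ell=n$ on. Since $[D_n]$ spans $V$ and the
rules are multilinear, evaluation at an arbitrary context is a $\K$-linear combination of evaluations
at contexts composed of steps. Hence $W_n=0$. We can therefore choose contexts $c_1,\ldots,c_d$, each
composed of at most $n$ steps, whose evaluations form a coordinate system $V=\K^d$.

Let $\Lambda_\ell$ be the module generated by the $[\tau]$ for all combs $\tau$ of length at most
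$\ell$. Thus $\Lambda_0=\angl{[D_n]}$ has rank $d$. For $\tau\in D_n$, each coordinate of $[\tau]$ is
$0$ or of the form $P(w)$, where $w$ has a derivation of depth at most $2n$ and hence length at most
$|G|^{2n}$. A non-zero determinant of $d$ such vectors is a Laurent polynomial with exponents at most
$E$. So $\mu(\Lambda_0)\leq E$.

Assume now that all words derived from $S$ by combs of length at most $E+n+1$ are integral. By the
choice of coordinates,
\[
\Lambda_0\subseteq\Lambda_1\subseteq\cdots\subseteq\Lambda_{E+1}\subseteq\Ring^d .
\]
By (M2), $\Ring^d/\Lambda_0$ has length at most $E$. Hence $\Lambda_\ell=\Lambda_{\ell+1}$ for some
$\ell\leq E$. This module is closed under all steps, so the values of all combs are bounded.
Lemmas~\ref{l:combs} and~\ref{l:saturate} give $[D]\subseteq\Lambda_0$. Evaluation at the empty
context of $S$ maps $\Lambda_0$ into $\Ring$ by our assumption. So every word of $\Lang(G)$ is
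integral.
\qed
\end{proof}

Repeated doubling turns a branch of exponential length into a description of polynomial depth.

\begin{corollary}\label{c:acyclic}
Fix $k$. From a grammar $G$ of dimension at most $k$, one can construct in polynomial time an acyclic
grammar $H$ of dimension at most $2k$ with $\Lang(H)\subseteq\Lang(G)$, such that all words of
$\Lang(G)$ are integral if all words of $\Lang(H)$ are.
\end{corollary}
\begin{proof}
Let $m=\lceil\log_2(E+n+1)\rceil$, which is polynomial in $|G|$. For $1\leq h\leq n$, the grammar $H$
has a copy $A^h$ of each nonterminal $A$, which generates the tuples with derivations of depth at most
$h$. For $0\leq i\leq m$, it has nonterminals $(A,B,\theta,i)$ of dimension $\dim A+\dim B$. They
generate the tuples of pieces of those $(A,B)$-fragments of shape $\theta$ which are composed of at
most $2^i$ steps. The number of shapes depends on $k$ only.

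The rules for $i=0$ describe the empty fragments and the steps, using the nonterminals $B_l^n$ for the
children other than the hole. The rules for $i+1$ compose two fragments of level $i$. The shapes of
the two fragments determine the shape of the result. They also determine how its pieces are
concatenated from theirs, and the pieces of each fragment are used once and in order. So these rules
have the form \eqref{eq:rule}. Finally, the start rules insert a tuple generated by $B^n$ into a
context generated by $(S,B,\theta,m)$. Then $\Lang(H)$ consists of the words derived by combs of
length at most $2^m$, and Lemma~\ref{l:witness} applies.
\qed
\end{proof}

\begin{theorem}\label{t:grammar}
Well-formedness and balancedness of the language of an ordered multiple context-free grammar are
\begin{enumerate}
\item decidable in polynomial time for every fixed bound on the dimension;
\item in coNP if the dimension is not bounded.
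\end{enumerate}
\end{theorem}
\begin{proof}
Enclosing all words in a fresh pair of brackets reduces balancedness to well-formedness.
By Lemma~\ref{l:prefix}, we may assume that the language of the given grammar $G$ is closed under
prefixes. By Lemma~\ref{l:pole}, it is then well-formed iff all its words are integral.

For the first statement, construct $H$ by Corollary~\ref{c:acyclic} and a test set $T$ for $\Lang(H)$
by Lemma~\ref{l:test}. Check by Lemma~\ref{l:slp} whether all words of $T$ are well-formed. If not,
then $\Lang(G)\supseteq T$ is not well-formed. If so, then all words of $T$ are integral, hence all
words of $\Lang(H)$, and hence all words of $\Lang(G)$.

For the second statement, we use as a certificate a list of definitions. Each of them defines
\begin{itemize}
\item a derivation, as a rule applied to earlier derivations; or
\item a fragment, as an empty fragment, as a rule applied to a hole and earlier derivations, or as the
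composition of two earlier fragments.
\end{itemize}
In addition, the certificate names a context and a matching derivation from the list. In polynomial
time, we can compute the shapes of all fragments in the list, and SLPs for all components and pieces.
We thus obtain an SLP for a word of $\Lang(G)$. The certificate is accepted if this word is not
well-formed, which is checked by Lemma~\ref{l:slp}.

It remains to find a certificate of polynomial size if some word of $\Lang(G)$ is not integral.
For $h=1,\ldots,n$, we select at most $n$ derivations in $D_h$ whose values generate $\angl{[D_h]}$.
By multilinearity, this module is generated by the rules applied to the derivations selected for
$h-1$. By (M1), the selection can be made among these.

Next, let $m$ be as in the proof of Corollary~\ref{c:acyclic}. For $i=0,\ldots,m$, consider the module
of endomorphisms of $V$ generated by the fragments composed of at most $2^i$ steps. It is finitely
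generated and has rank at most $n^2$. We select at most $n^2$ of these fragments which generate it.
For $i=0$, multilinearity and (M1) allow us to take empty fragments and steps built from selected
derivations. For $i>0$, they allow us to take compositions of two fragments selected for $i-1$.

These selections form a list of polynomial size. By Lemma~\ref{l:witness}, some comb of length at most
$2^m$ derives a word $w$ which is not integral. The series $P(w)$ is an $\Ring$-linear combination of
series $P(w')$, where $w'$ is obtained by inserting a selected derivation into a selected context.
One of these words $w'$ is not integral, and therefore not well-formed.
\qed
\end{proof}

\noindent
We can now answer the question from \cite{LLSbal}.

\begin{theorem}\label{t:main}
Given an MSO definable tree-to-word transduction over any number of bracket pairs and a regular set of
input trees, it is decidable whether all outputs are balanced. For every fixed $k$, the problem is
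decidable in polynomial time if the transduction is given by a $k$-copying transducer and the inputs
by a tree automaton. The same holds for well-formedness.
\end{theorem}
\begin{proof}
By \cite{EM}, the set of outputs is effectively the set of outputs of a transducer which is $k$-copying
for some $k$, on the trees accepted by a tree automaton. Lemma~\ref{l:trans} provides a grammar of
dimension at most $k$ for this set, in polynomial time if $k$ is fixed. Now apply
Theorem~\ref{t:grammar}.
\qed
\end{proof}

\section{Conclusion}

Balancedness is decidable for all MSO definable tree-to-word transductions, and polynomial time
suffices for every fixed number of copies. The number of bracket pairs and the ranks of the input
symbols are part of the input. Without a bound on copying, the problem is undecidable already for one
pair of brackets. As in \cite{LLSeq}, the proofs profit from the availability of inverses. They never
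determine which closing bracket matches which opening one, and brackets are compared only in the final
check of finitely many compressed words.
For ordered grammars of unbounded dimension we have only proved membership in coNP. We do not know
whether this case can be solved in polynomial time.

\appendix

\section{Proof of Lemma~\ref{l:prefix}}

For every nonterminal $A$ and $1\leq i\leq\dim A$, we introduce nonterminals $A_i$ and $A'_i$ of
dimension $i$. The first is to generate the tuples $(x_1,\ldots,x_i)$ for $x\in\Lang(A)$. The second is
to generate the same tuples with $x_i$ replaced by any of its prefixes.

Consider a rule \eqref{eq:rule}. It gives a rule for $A_i$ with the tuple
$(\alpha_1,\ldots,\alpha_i)$. For each prefix $\beta$ of $\alpha_i$, it also gives a rule for $A'_i$
with the tuple $(\alpha_1,\ldots,\alpha_{i-1},\beta)$. Since the grammar is ordered, each child $B$
retains its first $j$ variables, for some $j$. The child is dropped if $j=0$, which is sound because
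$\Lang(B)\neq\emptyset$. It is replaced with $B'_j$ if the rule is for $A'_i$ and the last symbol of
$\beta$ is a variable of this child. In all other cases it is replaced with $B_j$.

A non-empty prefix of the $i$-th component ends either at a bracket of $\alpha_i$ or within the word
substituted for a variable of $\alpha_i$. Induction on derivations therefore shows that the new
nonterminals generate exactly the intended tuples. The start nonterminal is $S'_1$, and the new grammar
has size $O(|G|^2)$.
\qed

\section{Proof of Lemma~\ref{l:trans}}

We read $\Aut$ as a nondeterministic top-down automaton, and assume that each of its states accepts some
tree. Apart from $S$, the nonterminals are tuples $(h,q_1,\ldots,q_d)$ with $d\geq1$, where $h$ is a
state of $\Aut$ and the $q_i$ are states of $\Tr$. Such a nonterminal has dimension $d$. It is to
generate the tuples $(\sem{q_1}(\xi),\ldots,\sem{q_d}(\xi))$ for the trees $\xi$ accepted from $h$.

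For every transition of $\Aut$ from $h$ via $f$ to $h_1,\ldots,h_r$, take the tuple of the right-hand
sides of $q_1,\ldots,q_d$ for $f$. Replace the $j$-th call on $x_l$, counted from left to right across
the whole tuple, with $y_{l,j}$. The $l$-th child consists of $h_l$ followed by the states of these calls
in the same order. Children without calls are dropped. This gives a rule of the form \eqref{eq:rule}.
The rules for $S$ are obtained in the same way from the axiom and the initial states of $\Aut$.
Correctness follows by induction on input trees and on derivations.

We only construct the nonterminals reachable from $S$. The state sequence of each of them lists the calls
received by some node of some admissible input, so it has length at most $k$. For fixed $k$, there are
polynomially many such nonterminals.
\qed

\section{Proof of Proposition~\ref{p:undec}}

It is undecidable whether an integer polynomial $F(z_1,\ldots,z_m)$ has a zero in $\N^m$ \cite{Mat}.
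Write $F^2-1=F_1-F_2$, where $F_1$ and $F_2$ have non-negative coefficients. The input trees consist of
unary symbols $g_1,\ldots,g_m$ and one leaf, and $z_i$ is the number of occurrences of $g_i$.

For each $\nu\in\N^m$ whose entries are bounded by the maximum of the degrees of $F_1$ and $F_2$, we use
a state $q_\nu$ which outputs $z_1^{\nu_1}\cdots z_m^{\nu_m}$ copies of $a$. At the leaf, it outputs $a$
if $\nu=0$, and $\ew$ otherwise. At $g_i$, for each $j=0,\ldots,\nu_i$, it makes $\binom{\nu_i}{j}$ calls
to the state whose index is $\nu$ with $\nu_i$ replaced by $j$. This is correct by the binomial theorem.
A second set of states does the same with $\bar a$. A suitable axiom then produces
\[
a^{F_1(z)}\,\bar a^{F_2(z)}\,a^{F_2(z)}\,\bar a^{F_1(z)} .
\]
This word is balanced iff $F_1(z)\geq F_2(z)$, i.e., iff $F(z)\neq0$. So all outputs are balanced iff $F$
has no zero in $\N^m$.
\qed

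\end{document}
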